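# The maximal domain and the exact range of the distributional Hessian determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baer and Jerison proved that the Hessian determinant on $\mathbb R^n$, $n\ge3$, is continuous on $B^{2-2/n}_{n,n}$, and that this is optimal in the scale $B^\sigma_{p,p}$. We remove the restriction to a scale: locally, not a single distribution can be added to this space. On every Besov or Triebel–Lizorkin space not locally contained in it, any distribution is a limit of Hessian determinants of a null sequence. We also show that the range on $B^{2-2/n}_{n,n}$ is exactly $\operatorname{div}\operatorname{div}L^1$. The method identifies the optimal Besov space for every homogeneous null Lagrangian, and settles an endpoint question of Tu, Wu and Qiu.

## 1. Introduction

Let $n\ge3$ and $\mathcal B=B^{2-2/n}_{n,n}(\mathbb R^n)$. Baer and Jerison [BJ] proved that
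$$\Big|\int(\det D^2u-\det D^2v)\varphi\Big|\le C\|u-v\|_{\mathcal B}\big(\|u\|_{\mathcal B}+\|v\|_{\mathcal B}\big)^{n-1}\|D^2\varphi\|_\infty .$$
They also proved that continuity fails on each $B^\sigma_{p,p}\not\subset\mathcal B_{\rm loc}$ with $1<\sigma<2$ and $1<p<\infty$. Their model was the theorem of Brezis and Nguyen [BN] on the Jacobian in $W^{1-1/n,n}$.

The strongest subsequent results that I know are the following.

- Tu and Chen [TC] proved the corresponding continuity and optimality statements for the $k$-Hessian and $B^{2-2/k}_{k,k}$.
- Tu, Wu and Qiu [TWQ] proved continuity of hyper-Jacobian minors of order $m$ and degree $r$ on $W^{m-m/r,r}$. For $m\ge3$ they left open whether continuity fails on $W^{m-m/r,p}$ when $p>r$ and $m-m/r\notin\mathbb Z$. They also conjectured optimality for scalar functions.
- Guerra, Raiţă and Schrecker [GRS] proved estimates for general compensated compactness quantities of degree $r$. These save up to $1/r$ of a derivative, and are sharp for the Jacobian in the fractional Sobolev scale.

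Each of these optimality statements concerns a two-parameter family of spaces. None excludes a larger space outside that family, and none identifies the range of the operator.

**New results.** For the Hessian determinant with $n\ge3$ we prove the following.

1. **Maximality among all vector spaces.** If $u$ is any distribution outside $\mathcal B_{\rm loc}$, then for generic $v\in\mathcal B$ the Hessian determinants of the mollifications of $u+v$ are unbounded in $\mathcal D'$.
2. **A dichotomy.** Let $X$ be any Besov or Triebel–Lizorkin space, or more generally a solid space (§2). Either $X\subset\mathcal B_{\rm loc}$, or every distribution is a limit of $\det D^2u_k$ for some $u_k\in C_c^\infty$ with $\|u_k\|_X\to0$.
3. **The exact range.** The Hessian determinant is an open surjection from $\mathcal B$ onto $\{\sum\partial_i\partial_jg_{ij}:g_{ij}\in L^1\}$.

All three statements also hold, with the appropriate spaces, for $k$-Hessians with $k\ge3$ and for the Jacobian. The dichotomy holds for every homogeneous null Lagrangian.

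Statement 3 is proved by convex integration. The earlier constructions of very weak solutions of Hessian equations that I know concern quadratic operators [LP, CHI, LQ, DM]. The statement also contrasts with the classical setting: Suragan [S] recently showed that the Jacobian does not map $\dot W^{1,n}$ onto the Hardy space.

**Sources of the methods.** Symbols of null Lagrangians and their higher-order divergence structure come from [BCO, O]. Littlewood–Paley estimates for Jacobians appear in [SY]. Theorem 2(a) is analogous to the commutator lower bounds in [CLMS, H]. Extracting the diagonal of a multilinear form by random signs is a classical device. The iteration in §7 follows Nash's scheme [N].

## 2. The general statements

Write $\mathcal D=C_c^\infty(\mathbb R^n)$, and let $\rho_k$ be a sequence of standard nonnegative mollifiers. Spaces of vector-valued functions are understood componentwise. Functions are real unless complex exponentials appear.

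Let $H(u)$ be a nonzero real homogeneous polynomial of degree $r\ge2$ in the derivatives of order $m$ of $u:\mathbb R^n\to\mathbb R^d$. Let $T$ be the symmetric $r$-linear operator with $T(u,\dots,u)=H(u)$, so that
$$T(u_1,\dots,u_r)=\frac1{2^{r-1}r!}\sum_{\delta_i=\pm1}\delta_2\cdots\delta_r\,H(u_1+\delta_2u_2+\dots+\delta_ru_r).\tag{1}$$
The symbol $P$ of $T$ is defined by
$$T(b_1e^{\xi_1\cdot x},\dots,b_re^{\xi_r\cdot x})=P(\xi)[b_1,\dots,b_r]\,e^{\eta\cdot x},\qquad \eta=\xi_1+\dots+\xi_r .$$
It is a nonzero polynomial, homogeneous of degree $m$ in each $\xi_i$. Put $\xi'=(\xi_2,\dots,\xi_r)$. Taylor expansion in $\xi_1$ gives
$$P(\xi)=\sum_{|\alpha|\le m}\eta^\alpha Q_\alpha(\xi'),\qquad Q_\alpha(\xi')=\frac1{\alpha!}(\partial_{\xi_1}^\alpha P)(-\xi_2-\dots-\xi_r,\xi').\tag{2}$$

Let $\mu=\min\{|\alpha|:Q_\alpha\not\equiv0\}$. **We always assume $\mu\ge1$.** By Fourier transformation and (1), this means that $\int H(u)=0$ for all $u\in\mathcal D$, that is, $H$ is a null Lagrangian. Define
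$$s=m-\frac\mu r,\qquad \mathcal B=B^s_{r,r}(\mathbb R^n),\qquad Y=\Big\{\sum_{|\alpha|=\mu}\partial^\alpha g_\alpha:\ g_\alpha\in L^1(\mathbb R^n)\Big\}.$$
Then $0<s<m$, and $rs$ is an integer. The space $Y$ is a Banach space with norm $\inf\sum\|g_\alpha\|_1$.

Let $\Pi_j$, $j\in\mathbb Z$, be the Littlewood–Paley operators for the annuli $2^{j-1}\le|\xi|\le2^{j+1}$. We use the norm
$$\|u\|_{\mathcal B}=\|u\|_r+[u],\qquad [u]^r=\sum_{j\in\mathbb Z}2^{jsr}\|\Pi_ju\|_r^r .$$

Two of the theorems need a nondegeneracy condition.

**(E)** For all $\zeta\in\mathbb R^n\setminus\{0\}$ and $b\in\mathbb C^d\setminus\{0\}$, there are $\alpha$ with $|\alpha|=\mu$ and real $\xi'$ such that $\zeta+\xi_2+\dots+\xi_r=0$ and $Q_\alpha(\xi')[b,\cdot,\dots,\cdot]\ne0$.

**(S)** The operators $\sum_{|\alpha|=\mu}Q_\alpha(\xi')[b_1,\dots,b_r]\,\partial^\alpha$, with $\xi'$ and $b_i$ real, span all homogeneous constant-coefficient operators of order $\mu$.

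**Examples.**

- For the $r$-Hessian $\sigma_r(D^2u)$, $2\le r\le n$, we have
$$r!\,P=|\xi_1\wedge\dots\wedge\xi_r|^2=|\eta\wedge\xi_2\wedge\dots\wedge\xi_r|^2,$$
so $\mu=2$. Condition (E) holds because every nonzero vector is a sum of $r-1$ independent vectors. The operators in (S) include the Laplacians of all subspaces of dimension $n-r+1$. These span all homogeneous second-order operators, since $1\le n-r+1\le n-1$. The Hessian determinant is the case $r=n$.
- For the Jacobian, $n!\,P[b_1,\dots,b_n]=\det(\eta,\xi')\det(b_1,\dots,b_n)$. So $\mu=1$, and (E) and (S) hold.
- For a nonzero hyper-Jacobian minor of order $m$, of a scalar or a vector function, $P$ is a constant multilinear form times a product of $m$ minors of size $r$ of $(\xi_1,\dots,\xi_r)$. So $\mu=m$.

**Theorem 1 (continuity).** For $u_1,\dots,u_r\in\mathcal D$,
$$\|T(u_1,\dots,u_r)\|_Y\le C[u_1]\cdots[u_r].$$
Hence $H$ extends to a map $\mathcal B\to Y$ that is Lipschitz on bounded sets. By locality it extends to a continuous map $\mathcal B_{\rm loc}\to\mathcal D'$.

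For the examples above, Theorem 1 is essentially contained in [BN, BJ, TC, TWQ]. The main new results are the next three theorems.

**Theorem 2 (maximality).** Assume (E).

(a) For $u\in\mathcal B$,
$$[u]\asymp\sup\{\|T(u,v_2,\dots,v_r)\|_Y:\ v_i\in\mathcal D,\ [v_i]\le1\}.$$

(b) Let $u\in\mathcal D'\setminus\mathcal B_{\rm loc}$. There is $\varphi\in\mathcal D$ such that, for every sequence of smooth functions $u_k\to u$ in $\mathcal D'$, the set of $v\in\mathcal B$ with
$$\limsup_{k\to\infty}\Big|\int H(u_k+\rho_k*v)\,\varphi\Big|=\infty$$
is residual in $\mathcal B$.

In particular, let $X\supset\mathcal B$ be a vector space of distributions such that $H(\rho_k*u)$ is bounded in $\mathcal D'$ for each $u\in X$. Then $X\subset\mathcal B_{\rm loc}$. No topology or invariance of $X$ is assumed.

To treat spaces that need not contain $\mathcal B$, we use the following notion. Let $X$ be a quasi-Banach space with $\mathcal D\subset X\hookrightarrow\mathcal D'$ and a translation-invariant quasi-norm. Call $X$ **solid** if there is an integer $M\ge1$ with the following property. Whenever $\psi,a\in\mathcal D$ have vanishing moments up to order $M$,
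$$\Big\|\sum_{(j,y)}\pm\,2^{jn}\big\langle u,\psi(2^j(\cdot-y))\big\rangle\,a(2^j(\cdot-y))\Big\|_X\le C_{\psi,a}\|u\|_X\tag{3}$$
for all signs and all finite sets of pairs with $j\ge0$ and $y\in2^{-j}\mathbb Z^n$.

All spaces $B^\sigma_{p,q}$ and $F^\sigma_{p,q}$ with $\sigma\in\mathbb R$ and $0<p,q\le\infty$ are solid, where $p<\infty$ in the $F$ case. Indeed, each has an associated sequence space whose quasi-norm is monotone in the moduli of the entries. For large $M$, the coefficient map in (3) is bounded into that sequence space, and atomic synthesis is bounded from it [T, Theorems 1.7 and 1.15]; see also [FJ]. Solidity passes to sums, finite intersections and real interpolation spaces.

**Theorem 3 (dichotomy).** For every solid $X$, exactly one of the following holds.

(i) $X\hookrightarrow\mathcal B_{\rm loc}$, and so $H:X\to\mathcal D'$ is continuous.

(ii) For every $u$ in the closure of $\mathcal D$ in $X$ and every $f\in\mathcal D'$, there are $u_k\in\mathcal D$ with $u_k\to u$ in $X$ and $H(u_k)\to f$ in $\mathcal D'$.

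Put $\sigma_0=s+n\max(0,\frac1p-\frac1r)$. By the standard embedding theorems, $B^\sigma_{p,q}$ or $F^\sigma_{p,q}$ satisfies (i) exactly in these cases:

- $\sigma>\sigma_0$;
- $\sigma=\sigma_0$ and $q\le r$;
- $\sigma=\sigma_0$, the space is $F^\sigma_{p,q}$, and $p<r$.

In case (ii), fix any nonzero $\varphi\in\mathcal D$, and take $u=0$ and $f=\varphi$. Multiplying $u_k$ by slowly growing constants gives $\|u_k\|_X\to0$ and $\int H(u_k)\varphi\to+\infty$. This settles both questions from [TWQ] quoted above, for every nonzero minor.

**Theorem 4 (range).** Assume (S) and $r\ge3$. Then $H(\mathcal B)=Y$. More precisely, given $u\in\mathcal B$, $f\in Y$, $0<\sigma<s$ and $\varepsilon>0$, there is $w\in\mathcal B$ with
$$H(u+w)=f,\qquad \|w\|_{\mathcal B}\le C\|f-H(u)\|_Y^{1/r},\qquad \|w\|_{C^\sigma}<\varepsilon .$$
Here $C$ depends only on $H$, and $C^\sigma$ is the Hölder–Zygmund space.

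For example, let $\nu$ be a finite signed measure on a bounded open set $\Omega\subset\mathbb R^n$, $n\ge3$. Cutting off its Newtonian potential shows that $\nu$ agrees in $\Omega$ with $\Delta g$ for some $g\in L^1$. So the solutions $u\in\mathcal B\cap C^1$ of $\det D^2u=\nu$ in $\Omega$ are uniformly dense in $C(\overline\Omega)$.

## 3. Proof of Theorem 1

Factor a monomial in $\eta$ of degree $\mu$ out of each nonzero term of (2). This gives $P=\sum_{|\alpha|=\mu}\eta^\alpha R_\alpha$, where:

- $R_\alpha=Q_\alpha$ on $\{\eta=0\}$;
- every monomial of $R_\alpha$ has total degree $rm-\mu=rs$, and has degree at least $m$ in each of $\xi_2,\dots,\xi_r$.

Let $T_\alpha$ be the multilinear differential operator with symbol $R_\alpha$. By the Leibniz rule,
$$T=\sum_{|\alpha|=\mu}\partial^\alpha T_\alpha.\tag{4}$$

Suppose $j_1=J=\max_ij_i$. If a monomial of $R_\alpha$ has degree $k_i$ in $\xi_i$, then
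$$\sum_ij_i(k_i-m)\le J\sum_i(k_i-m)=-\mu J .$$
The inequalities of Hölder and Bernstein therefore give
$$\|T(\Pi_{j_1}u_1,\dots,\Pi_{j_r}u_r)\|_Y\le C2^{-\mu J}\prod_i2^{mj_i}\|\Pi_{j_i}u_i\|_r .$$
Since $T$ is symmetric, this holds whichever index is the largest. For $u_i\in\mathcal D$, the sum of these terms converges to $T(u_1,\dots,u_r)$ in $L^1$. Hence
$$\|T(u_1,\dots,u_r)\|_Y\le C\sum_{J\in\mathbb Z}\prod_i\beta_J(u_i),\qquad \beta_J(u)=\sum_{j\le J}2^{-(J-j)\mu/r}\,2^{js}\|\Pi_ju\|_r .\tag{5}$$
Young's inequality gives $\|\beta(u)\|_{\ell^r}\le C[u]$, and Hölder's inequality proves the estimate. Since $\mathcal D$ is dense in $\mathcal B$, the operator $T$ and the bound (5) extend to $\mathcal B$. ∎

**Lemma 1.** Let $u\in\mathcal B$, and let $w_k$ be bounded in $\mathcal B$ with $\|w_k\|_r\to0$. Then
$$\|H(u+w_k)-H(u)-H(w_k)\|_Y\to0 .$$

*Proof.* Apply (5) to each mixed term. Every product contains a factor $\beta_J(u)$ and a factor $\beta_J(w_k)$. By the first factor and Hölder's inequality, the sum over $|J|>J_0$ is small uniformly in $k$ when $J_0$ is large. The remaining finite sum tends to zero, because $\beta_J(w_k)\le C2^{Js}\|w_k\|_r$. ∎

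## 4. Atoms, moments and random signs

**Lemma 2.** Suppose $g=\sum_jg_j$ in $L^r$, with $\|g_j\|_r\le2^{-js}c_j$ and $\|D^mg_j\|_r\le2^{j(m-s)}c_j$. Then $[g]\le C\|c\|_{\ell^r}$.

*Proof.* We have $2^{ks}\|\Pi_kg_j\|_r\le C\min(2^{(k-j)s},2^{(j-k)(m-s)})\,c_j$. Since $0<s<m$, Young's inequality applies. ∎

A *grid* is a set $\mathcal G_z=\{(j,y):j\in\mathbb Z,\ y\in z+2^{-j}\mathbb Z^n\}$. For $I=(j,y)$ and $a,\psi\in\mathcal D$, put
$$a_I(x)=2^{j(n/r-s)}a(2^j(x-y)),$$
$$\Psi_ju(y)=2^{jn}\langle u,\psi(2^j(\cdot-y))\rangle,\qquad \lambda_I(u)=2^{j(s-n/r)}\Psi_ju(y).$$
The summands in (3) are $\pm\lambda_I(u)a_I$. By translation invariance, (3) holds on the levels $j\ge0$ of every grid, with the same constant.

At each level of a grid, the supports of the $a_I$ have bounded overlap. So for finite sums over a grid, Lemma 2 and the triangle inequality give
$$\Big[\sum c_Ia_I\Big]\le C_a\|c\|_{\ell^r},\qquad \Big\|\sum c_Ia_I\Big\|_r\le C_a2^{-Js}\|c\|_{\ell^r}\quad\text{if all }j\ge J.\tag{6}$$
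For an open set $U$, Fubini's theorem gives
$$2^{Jn}\int_{[0,2^{-J}]^n}\ \sum_{\substack{I\in\mathcal G_z\\ j\ge J,\ y\in U}}|\lambda_I(u)|^r\,dz=\sum_{j\ge J}2^{jsr}\|\Psi_ju\|_{L^r(U)}^r .\tag{7}$$

The next lemma is a version of the usual characterization of Besov spaces by local means.

**Lemma 3.** Let $\psi^l\in\mathcal D$ be finitely many $\mathbb R^d$-valued functions whose Fourier transforms span $\mathbb C^d$ at each point of $\{\frac12\le|\xi|\le2\}$.

(a) For $u\in L^r$, we have $[u]^r\le C\sum_l\sum_{j\in\mathbb Z}2^{jsr}\|\Psi^l_ju\|_r^r$.

(b) Let $u\in\mathcal D'$, let $U$ be an open ball, and let $J\ge0$. If $\sum_l\sum_{j\ge J}2^{jsr}\|\Psi^l_ju\|_{L^r(U)}^r<\infty$, then $\chi u\in\mathcal B$ for all $\chi\in C_c^\infty(U)$.

*Proof.* The matrix with rows $\widehat{\psi^l}(-\xi)$ has a smooth left inverse near the annulus. Hence there are Schwartz functions $\theta^l$ with
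$$\Pi_ju=\sum_l2^{jn}\theta^l(2^j\cdot)*\Psi^l_ju .$$
This gives (a).

For (b), we may cut $u$ off outside a large ball. Then $\|\Psi_j^lu\|_\infty\le C2^{jA}$ for some $A$ and all $j\ge0$. Split each convolution into integrals over $U$ and over its complement. By the rapid decay of $\theta^l$, for $0\le k\le m$ and $j\ge J$,
$$\|D^k\Pi_ju\|_{L^r(\operatorname{supp}\chi)}\le C2^{jk}\Big(\sum_l\|\Psi^l_ju\|_{L^r(U)}+2^{-jm}\Big).$$
Lemma 2 now shows that $\sum_{j\ge J}\chi\Pi_ju\in\mathcal B$. The remainder $u-\sum_{j\ge J}\Pi_ju$ is smooth. ∎

The following lemma replaces the lacunary constructions of [BN, BJ].

**Lemma 4.** Let $\Phi$ be a real $k$-linear form, and let $x^1_I,\dots,x^k_I$ be vectors, where $I$ ranges over a finite set. There are signs $\epsilon^i_I$ such that
$$\Phi\Big(\sum_I\epsilon_I^1x_I^1,\dots,\sum_I\epsilon_I^kx_I^k\Big)\ge\sum_I\Phi(x_I^1,\dots,x_I^k).$$

*Proof.* Independently for each $I$, choose $(\epsilon_I^1,\dots,\epsilon_I^k)$ uniformly among the sign vectors with product $1$. The product over any nonempty proper subset of its coordinates has mean zero. So $\mathbb E\prod_i\epsilon^i_{I_i}$ equals $1$ if $I_1=\dots=I_k$, and $0$ otherwise. The right side is therefore the expectation of the left side. ∎

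**Moment forms.** For $|\alpha|=\mu$, $u_1\in\mathcal D'$ and $u_2,\dots,u_r\in\mathcal D$, define
$$\Lambda_\alpha(u_1,\dots,u_r)=\Big\langle T(u_1,\dots,u_r),\frac{x^\alpha}{\alpha!}\Big\rangle=(-1)^\mu\langle T_\alpha(u_1,\dots,u_r),1\rangle .$$
The second equality follows from (4), which also shows that all moments of order less than $\mu$ vanish. We need three properties of these forms.

First, let $\chi\in\mathcal D$ equal $1$ near $0$. The derivatives of order $\mu$ of $x^\alpha\chi(x/R)$ are bounded uniformly in $R$. Hence, for $u_1\in\mathcal B$,
$$|\Lambda_\alpha(u_1,\dots,u_r)|\le C\|T(u_1,\dots,u_r)\|_Y .\tag{8}$$

Second, $T_\alpha$ has constant coefficients and total order $rs$. So $\Lambda_\alpha$ is invariant under simultaneous translation and homogeneous under simultaneous dilation. In particular,
$$\Lambda_\alpha(a^1_I,\dots,a^r_I)=\Lambda_\alpha(a^1,\dots,a^r).\tag{9}$$

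Third, let $\xi_1+\dots+\xi_r=0$, and let $A_1\in C^\infty$ and $A_2,\dots,A_r\in\mathcal D$ be scalar. As $t\to\infty$,
$$\Lambda_\alpha\big(b_1A_1e^{\mathrm it\xi_1\cdot x},\dots,b_rA_re^{\mathrm it\xi_r\cdot x}\big)=(-1)^\mu(\mathrm it)^{rs}\Big(Q_\alpha(\xi')[b_1,\dots,b_r]\int A_1\cdots A_r+O(t^{-1})\Big).\tag{10}$$
Indeed, the leading term arises when every derivative in $T_\alpha$ falls on an exponential. The error is uniform when the amplitudes range over bounded sets.

## 5. Proof of Theorem 2

**Step 1: local means from moment forms.** Each $\alpha$ and each choice of real $a^2,\dots,a^r\in\mathcal D$ determine a function $\psi\in\mathcal D$ by
$$\Lambda_\alpha(u,a^2,\dots,a^r)=\langle u,\psi\rangle .$$
For this $\psi$, rescaling as in (9) gives
$$\Lambda_\alpha(u,a^2_I,\dots,a^r_I)=\lambda_I(u).\tag{11}$$

Fix $\zeta\ne0$ and $b\ne0$. Apply (E) and (10) with $\xi_1=\zeta$, $b_1=b$, $A_1=1$, $\int A_2\cdots A_r\ne0$ and $t$ large. Then substitute $x/t$ for $x$, and pass to real or imaginary parts in the last $r-1$ arguments. This produces $\alpha$ and real $a^2,\dots,a^r$ with
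$$\Lambda_\alpha(be^{\mathrm i\zeta\cdot x},a^2,\dots,a^r)\ne0,$$
that is, $b\cdot\widehat\psi(-\zeta)\ne0$. The set of pairs with $\frac12\le|\zeta|\le2$ and $|b|=1$ is compact. So finitely many such functions $\psi$ satisfy the hypothesis of Lemma 3. Fix them.

**Step 2: the diagonal.** Take one of these $\psi$, with its $\alpha$ and $a^2,\dots,a^r$. Let $\mathcal F$ be a finite subset of a grid, and write $\lambda_I=\lambda_I(u)$. Apply Lemma 4 to $\Lambda_\alpha(u,\cdot,\dots,\cdot)$, with $x^2_I=\lambda_Ia_I^2$ and $x_I^i=|\lambda_I|a^i_I$ for $i\ge3$. By (11) and (6), we obtain functions $v_i=\sum_{I\in\mathcal F}\pm\lambda_Ia_I^i$ with
$$\|\lambda\|_{\ell^r(\mathcal F)}^r\le\Lambda_\alpha(u,v_2,\dots,v_r),\qquad [v_i]\le C\|\lambda\|_{\ell^r(\mathcal F)}.\tag{12}$$

**Proof of (a).** Let $K$ denote the supremum. Theorem 1 gives $K\le C[u]$. Conversely, (8) and (12) give $\|\lambda\|_{\ell^r(\mathcal F)}\le CK$ for every $\mathcal F$. Use (7) with $U=\mathbb R^n$, and let $J\to-\infty$. Lemma 3(a) then gives $[u]\le CK$.

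**Proof of (b).** Choose a ball $U$ and $\chi\in C_c^\infty(U)$ with $\chi u\notin\mathcal B$. We claim that, for some $\alpha$, there is no constant $C$ such that
$$|\Lambda_\alpha(u,v_2,\dots,v_r)|\le C\prod_{i\ge2}\|v_i\|_{\mathcal B}\qquad\text{for all }v_i\in C_c^\infty(2U).\tag{13}$$

Suppose that (13) holds for all $\alpha$. Restrict $\mathcal F$ to pairs with $y\in U$ and $j\ge J$, where $J$ is large. The functions $v_i$ in (12) are then supported in $2U$. By (6), they satisfy $\|v_i\|_{\mathcal B}\le C\|\lambda\|_{\ell^r(\mathcal F)}$. So $\|\lambda\|_{\ell^r(\mathcal F)}$ is bounded uniformly in $\mathcal F$ and in the grid. By (7) and Lemma 3(b), $\chi u\in\mathcal B$. This contradiction proves the claim.

Fix such an $\alpha$, and take $\varphi\in\mathcal D$ equal to $x^\alpha/\alpha!$ on $2U$. For $A\in\mathbb N$, the set
$$E_A=\{v\in\mathcal B:\ \sup_k|\langle H(u_k+\rho_k*v),\varphi\rangle|\le A\}$$
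is closed. Suppose it contains a ball centred at $v_0$. By (1) and multilinearity,
$$|\langle T(u_k+\rho_k*v_0,\rho_k*v_2,\dots,\rho_k*v_r),\varphi\rangle|\le C\prod_{i\ge2}\|v_i\|_{\mathcal B}$$
uniformly in $k$.

Take $v_i\in C_c^\infty(2U)$ and let $k\to\infty$. The first argument converges in $\mathcal D'$, and the others converge in $\mathcal D$. We obtain (13) with $u+v_0$ in place of $u$. By Theorem 1, (13) also holds for $v_0$. So it holds for $u$, a contradiction.

Thus every $E_A$ is nowhere dense, and the complement of their union is residual. ∎

## 6. Proof of Theorem 3

Alternatives (i) and (ii) exclude each other. If $X\subset\mathcal B_{\rm loc}$, the inclusion is continuous by the closed graph theorem. So suppose that there is a scalar $g\in X\setminus\mathcal B_{\rm loc}$. We prove (ii).

By a partition of unity and a translation, we may assume that every ball centred at $0$ supports a cutoff $\chi$ with $\chi g\notin\mathcal B$.

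**Step 1: choice of atoms.** Choose $\alpha$ with $|\alpha|=\mu$, and real $\xi'$ and $b_i$, such that $Q_\alpha(\xi')[b_1,\dots,b_r]\ne0$. Put $\xi_1=-\xi_2-\dots-\xi_r$. After a small perturbation, all $\xi_i$ are nonzero. For a nonzero $A\in\mathcal D$ with $A\ge0$,
$$\Delta^M(b_iAe^{\mathrm it\xi_i\cdot x})=(-t^2|\xi_i|^2)^M\,b_i\,(A+O(t^{-1}))\,e^{\mathrm it\xi_i\cdot x}.$$
By (10), $\Lambda_\alpha$ is nonzero on these $r$ functions when $t$ is large. Pass to real or imaginary parts and normalize. We obtain real $a^1,\dots,a^r\in\mathcal D$, with vanishing moments up to order $M$, such that
$$\Lambda_\alpha(a^1,\dots,a^r)=1 .$$
Also fix a scalar $\psi=\Delta^M\phi$, where $\phi\in\mathcal D$ and $\widehat\phi\ne0$ on $\{|\xi|\le2\}$.

**Step 2: a null sequence with a nonzero limit of $H$.** By Lemma 3(b), the right side of (7) is infinite for $u=g$, $J=k$ and $U=B(0,1/k)$. So some grid has a finite subset $\mathcal F_k$, consisting of pairs with $j\ge k$ and $|y|<1/k$, such that
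$$N_k:=\|\lambda(g)\|_{\ell^r(\mathcal F_k)}\ge k .$$
By Lemma 4 and (9), the signs in
$$w^i=N_k^{-1}\sum_{I\in\mathcal F_k}\pm|\lambda_I(g)|\,a_I^i$$
can be chosen so that $\Lambda_\alpha(w^1,\dots,w^r)\ge1$. By (1), one of the sums $w_k=w^1\pm w^2\pm\dots\pm w^r$ satisfies $|\Lambda_\alpha(w_k,\dots,w_k)|\ge1$. By (3) and (6),
$$\|w_k\|_X\le C/k,\qquad [w_k]\le C,\qquad \|w_k\|_r\le C2^{-ks},\qquad \operatorname{supp}w_k\subset B(0,C/k).\tag{14}$$

By (8) and Theorem 1, the numbers $\Lambda_\gamma(w_k,\dots,w_k)$, $|\gamma|=\mu$, are bounded. Along a subsequence they converge to numbers $\ell_\gamma$, not all zero. Put
$$L=(-1)^\mu\sum_{|\gamma|=\mu}\ell_\gamma\partial^\gamma,\qquad \|f\|_*=\sup\{|\langle f,\varphi\rangle|:\varphi\in\mathcal D,\ \|\varphi\|_{W^{\mu+1,\infty}}\le1\}.$$
We claim that
$$\|H(w_k)-L\delta_0\|_*\to0.\tag{15}$$
Let $\|\varphi\|_{W^{\mu+1,\infty}}\le1$, and let $p$ be the Taylor polynomial of $\varphi$ of degree $\mu$ at $0$. Then
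$$\langle H(w_k),p\rangle=\sum_{|\gamma|=\mu}\Lambda_\gamma(w_k,\dots,w_k)\,\partial^\gamma\varphi(0).$$
Multiply $\varphi-p$ by a cutoff at scale $1/k$ that equals $1$ near $\operatorname{supp}w_k$. The derivatives of order $\mu$ of the product are $O(1/k)$. Since $H(w_k)$ is bounded in $Y$, we get $\langle H(w_k),\varphi-p\rangle=O(1/k)$, uniformly in $\varphi$. This proves (15).

**Step 3: superposition.** Let $G$ be the set of distributions $f$ with the following property: for all $v\in\mathcal D$ and $\varepsilon>0$ there is $w\in\mathcal D$ with
$$\|w\|_X<\varepsilon,\qquad \|H(v+w)-H(v)-f\|_*<\varepsilon .$$
The set $G$ is closed under $\|\cdot\|_*$-limits. It is also closed under addition, as one sees by making two perturbations in succession.

Apply (14), (15) and Lemma 1 to $c^{1/r}w_k(\cdot-y)$. This shows that $cL\delta_y\in G$ for all $c\ge0$ and $y\in\mathbb R^n$. The map $y\mapsto L\delta_y$ is Lipschitz for $\|\cdot\|_*$. Riemann sums therefore give $Lh\in G$ for every nonnegative $h\in\mathcal D$.

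Now let $u$ and $f$ be as in (ii). Choose $v_k,f_k\in\mathcal D$ with $v_k\to u$ in $X$ and $f_k\to f$ in $\mathcal D'$. By the Malgrange–Ehrenpreis theorem, the nonzero operator $L$ has a fundamental solution. So the equation $Lh=f_k-H(v_k)$ has a smooth real solution.

Since $L$ annihilates constants, we may add a large constant to this solution and then cut it off. This gives a nonnegative $h_k\in\mathcal D$ with $Lh_k=f_k-H(v_k)$ on $B(0,k)$. As $Lh_k\in G$, there is $u_k\in\mathcal D$ with
$$\|u_k-v_k\|_X<1/k,\qquad \|H(u_k)-H(v_k)-Lh_k\|_*<1/k .$$
Then $u_k\to u$ in $X$ and $H(u_k)\to f$ in $\mathcal D'$. ∎

## 7. Proof of Theorem 4

We superpose $r$ waves whose frequencies sum to zero. Their resonance produces the desired term. Because the frequencies are linearly dependent, all other terms stay bounded and tend to zero weakly.

**Step 1: dependent frequencies.** We claim that all derivatives of $P$ of order less than $\mu$ vanish at every linearly dependent real tuple $(\xi_1,\dots,\xi_r)$.

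By (2), this holds when $\sum\xi_i=0$. By homogeneity in each variable, it holds when $\sum t_i\xi_i=0$ with all $t_i\ne0$. Such tuples are dense among the dependent ones: perturb the zero coefficients of a linear relation, and solve for a vector whose coefficient was nonzero. This proves the claim.

In particular, if $\xi_2,\dots,\xi_r$ are dependent, then $P(\cdot,\xi')\equiv0$. Thus
$$Q_\alpha(\xi')=0\ \text{ for all }\alpha\quad\text{whenever }\xi_2,\dots,\xi_r\text{ are dependent}.\tag{16}$$

**Step 2: the building block.** Let
$$L=\sum_{|\alpha|=\mu}Q_\alpha(\xi')[b_1,\dots,b_r]\,\partial^\alpha$$
be a nonzero operator as in (S), and put $\xi_1=-\xi_2-\dots-\xi_r$. By (16), the vectors $\xi_2,\dots,\xi_r$ are independent. For real scalar $A_1,\dots,A_r\in\mathcal D$, define
$$w_t=2t^{-s}\sum_{i=1}^rb_iA_i(x)\cos\Big(t\,\xi_i\cdot x-\frac{\pi s}2\Big).$$
As $t\to\infty$, we have $\|w_t\|_r+\|w_t\|_{C^\sigma}\to0$. Lemma 2, with a single term at the level $2^j\approx t$, gives
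$$\limsup_{t\to\infty}\|w_t\|_{\mathcal B}\le C\sum_i\|A_i\|_r ,\tag{17}$$
with $C$ independent of the amplitudes. We claim that
$$H(w_t)\longrightarrow2\,r!\,L(A_1\cdots A_r)\quad\text{in }Y.\tag{18}$$

Expand the cosines into exponentials. Then $H(w_t)$ is a finite sum of terms
$$t^{-rs}\,T(B_1e^{\mathrm it\zeta_1\cdot x},\dots,B_re^{\mathrm it\zeta_r\cdot x}),$$
where each pair $(\zeta_l,B_l)$ equals $(\pm\xi_i,\ e^{\mp\mathrm i\pi s/2}b_iA_i)$ for some $i$. Such a term equals $e^{\mathrm it(\sum\zeta_l)\cdot x}$ times the operator with symbol $z\mapsto t^{-rs}P(\mathrm it\zeta+z)$, applied to $(B_1,\dots,B_r)$.

The $r$ vectors $\zeta_l$ lie in a space of dimension $r-1$. By Step 1,
$$t^{-rs}P(\mathrm it\zeta+z)=t^{-rs}\sum_{|\gamma|\ge\mu}(\mathrm it)^{rm-|\gamma|}\,\partial^\gamma P(\zeta)\,\frac{z^\gamma}{\gamma!}.$$
Since $rs=rm-\mu$, the term has the form $e^{\mathrm it(\sum\zeta_l)\cdot x}h+O(t^{-1})$ in $L^\infty$, with a fixed smooth compactly supported $h$. If $\sum\zeta_l\ne0$, it tends to zero weak-$*$.

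Suppose that $\sum\zeta_l=0$. Then (2) gives
$$t^{-rs}P(\mathrm it\zeta+z)\longrightarrow\mathrm i^{\,rs}\sum_{|\alpha|=\mu}(z_1+\dots+z_r)^\alpha\,Q_\alpha(\zeta').$$
Let $k_i$ be the number of occurrences of $\xi_i$ among the $\zeta_l$, minus the number of occurrences of $-\xi_i$. Then $\sum k_i\xi_i=0$, so all $k_i$ are equal. Since $\sum|k_i|\le r$, there are three cases.

- *All $k_i=0$.* The $\zeta_l$ form opposite pairs. So $r$ is even, and hence $r\ge4$. Then $\zeta_2,\dots,\zeta_r$ still contain an opposite pair, and the limit is zero by (16).
- *All $k_i=1$.* There are $r!$ such terms, and they are equal by the symmetry of $T$. The constant phases multiply to $\mathrm i^{-rs}$. So each term tends to $L(A_1\cdots A_r)$.
- *All $k_i=-1$.* These terms are the complex conjugates of those in the previous case.

Thus $e_t=H(w_t)-2\,r!\,L(A_1\cdots A_r)$ is uniformly bounded for $t\ge1$, is supported in a fixed ball, and tends to zero weak-$*$. It also annihilates polynomials of degree less than $\mu$.

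To deduce convergence in $Y$, we use the formula
$$\|e\|_Y=\sup\Big\{\langle e,\varphi\rangle:\ \varphi\in\mathcal D,\ \max_{|\alpha|=\mu}\|\partial^\alpha\varphi\|_\infty\le1\Big\},\qquad e\in Y.\tag{19}$$
To prove it, call the supremum $\kappa$. Clearly $\kappa\le\|e\|_Y$. By the Hahn–Banach and Riesz theorems, $e=\sum\partial^\alpha\nu_\alpha$ for measures with $\sum\|\nu_\alpha\|\le\kappa$. So $\|\rho_k*e\|_Y\le\kappa$. Since $\rho_k*e\to e$ in $Y$, (19) follows.

Subtract from each $\varphi$ in (19) its Taylor polynomial of degree $\mu-1$ at $0$. By the Arzelà–Ascoli theorem, the resulting functions form a precompact set in the uniform norm on the fixed ball. Hence $\|e_t\|_Y\to0$, which proves (18).

**Step 3: one correction.** We claim that for all $v\in\mathcal B$, $e\in Y$ and $\delta>0$ there is $w\in\mathcal D$ with
$$\|w\|_{\mathcal B}\le C\|e\|_Y^{1/r},\qquad \|w\|_{C^\sigma}<\delta,\qquad \|H(v+w)-H(v)-e\|_Y<\delta.\tag{20}$$

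By (S), we can fix a basis $L_1,\dots,L_p$ of the homogeneous operators of order $\mu$, consisting of operators as in Step 2. Write
$$e=2\,r!\sum_{l=1}^pL_lg_l,\qquad \sum_l\|g_l\|_1\le C\|e\|_Y .$$

For each $l$ with $g_l\ne0$, truncate and mollify $\operatorname{sgn}(g_l)|g_l|^{1/r}$ to obtain $A_1$. Do the same with $|g_l|^{1/r}$ to obtain $A_2=\dots=A_r$. Then $\|A_i\|_r\le\|g_l\|_1^{1/r}$. By Hölder's inequality, $A_1\cdots A_r$ can be made arbitrarily close to $g_l$ in $L^1$.

Add the corresponding building blocks to $v$ one after another, each time with $t$ sufficiently large. By (18) and Lemma 1, the $l$th block changes $H$ by $2\,r!\,L_lg_l$, up to an arbitrarily small error in $Y$. By (17), its $\mathcal B$-norm is at most $C\|g_l\|_1^{1/r}$. Its $C^\sigma$-norm is arbitrarily small. The sum of the blocks satisfies (20).

**Step 4: iteration.** Put $u_0=u$ and $e_k=f-H(u_k)$. If $e_k=0$, stop. Otherwise apply (20) with
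$$v=u_k,\qquad e=e_k,\qquad \delta=\min\big(\tfrac12\|e_k\|_Y,\ 2^{-k-2}\varepsilon\big),$$
and add the resulting correction to $u_k$ to obtain $u_{k+1}$. Then
$$\|e_k\|_Y\le2^{-k}\|e_0\|_Y,\qquad \sum_k\|u_{k+1}-u_k\|_{\mathcal B}\le C\|e_0\|_Y^{1/r},\qquad \sum_k\|u_{k+1}-u_k\|_{C^\sigma}<\varepsilon .$$
So $u_k$ converges in $\mathcal B$ to some $u+w$, where $w$ satisfies the stated bounds. Theorem 1 gives $H(u+w)=f$. ∎

## 8. Remarks on the hypotheses

**There is no largest space.** Consider $\det D^2$ with $n\ge3$. If $u$ is a difference of convex functions, then $\det D^2(\rho_k*u)$ converges in $\mathcal D'$. This follows from the weak continuity of Monge–Ampère measures and multilinearity. These functions form a vector space containing $|x_1|$, which is not in $\mathcal B_{\rm loc}$ because $2-\frac2n\ge1+\frac1n$.

By Theorem 2, the mollified determinants cannot converge throughout any vector space containing both this space and $\mathcal B$. So "maximal" cannot be strengthened to "largest" without a structural hypothesis such as solidity.

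**Condition (E) cannot be dropped from Theorem 2.** The null Lagrangian $\partial_1^2u\,\partial_2^2u-(\partial_1\partial_2u)^2$ on $\mathbb R^3$ has $\mathcal B=W^{1,2}$. It extends continuously to all $u$ with $u,\partial_1u,\partial_2u\in L^2$.

**The condition $r\ge3$ cannot be dropped from Theorem 4.** Take $H=\det D^2$ on $\mathbb R^2$, and let $\varphi_R=|x|^2\chi(x/R)$ with $\chi\in\mathcal D$ equal to $1$ near $0$. For $u\in W^{1,2}$, we have $\langle H(u),\varphi_R\rangle\to-\|\nabla u\|_2^2$ as $R\to\infty$. So $\Delta g$ is not in the range when $g\in L^1$ has positive integral.
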